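\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathbb{E}}

\numberwithin{equation}{section}

\begin{document}

\title{On the constant in the matrix Steinitz lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 05B20, secondary 52A40, 11K38}
\keywords{Steinitz lemma, vector sequences, rearrangements, iterated rounding.}

\maketitle

\begin{abstract}
Let $A$ be a $k\times n$ matrix whose entries lie in the unit ball of a norm on $\R^d$ and add up to zero. B\'ar\'any proved that each row can be permuted so that, for every $m$, the sum of the first $m$ columns has norm at most $4d-2$. We lower this to $2d-2+\frac2{d+1}$, and also to $d+O(d^{2/3}\log^{1/3}n)$. No bound below $d$ is possible, so the second estimate is asymptotically sharp when $n=e^{o(d)}$. For all $n$, suitable random permutations achieve exactly the optimal bound $d$ in expectation. For the classical Steinitz lemma, $k=1$, we obtain $\frac d2+O(d^{2/3}\log^{1/3}n)$, again with the optimal leading term.
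\end{abstract}

\section{Introduction}

Let $K\subset\R^d$ be the unit ball of a norm $\|\cdot\|$, and let $\A(K)$ be the set of $k\times n$ matrices $A=\{a_i^j\}$ with all entries in $K$. Following \cite{Bar}, we put $\sigma_m(A)=\sum_{j=1}^k\sum_{i=1}^m a_i^j$. A {\sl row-permuted copy} of $A$ is obtained by reordering the entries within each row, different rows being treated independently. When $\sigma_n(A)=0$ we set
\[
U(A)=\min_C\max_{m\in[n]}\|\sigma_m(C)\|,
\]
where $C$ runs over the row-permuted copies of $A$ and $[n]=\{1,\ldots,n\}$.

\medskip
For $k=1$, bounding $U(A)$ is the subject of the Steinitz lemma \cite{Stein}. Grinberg and Sevastyanov \cite{GS} proved $U(A)\le d$ in this case, and Banaszczyk and Sevastyanov refined this to $d-1+\frac1d$; see \cite{Sev} and the historical account in \cite{AH}. Oertel, Paat, and Weismantel \cite{OPW} discovered that there is a bound independent of $k$ as well, namely $40d^5$. B\'ar\'any \cite{Bar} reduced it to a linear one.

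\begin{theorem}[B\'ar\'any]\label{th:old} If $A\in\A(K)$ and $\sigma_n(A)=0$, then $U(A)\le\min\{dk,4d-2\}$.
\end{theorem}

To our knowledge this is still the best bound for general norms; see for instance \cite{Lig,RW}. Its proof transfers the problem to signed sums and then applies a theorem of B\'ar\'any and Grinberg \cite{BG}. In the Euclidean case the same transference turns the signed sum estimates of Banaszczyk \cite{Ban} and of the recent preprint \cite{OAI} into $O(\sqrt d+\sqrt{\log kn})$ and $O(\sqrt d)$, respectively. For general norms the order $d$ cannot be improved, and the question is the constant. The lower bound given in \cite{Bar} is $d/2$. In Section~\ref{sec:ex} we observe that it can be raised to $d$.

\medskip
Our first result more than halves $4d-2$ for every $d\ge2$.

\begin{theorem}\label{th:unif} If $A\in\A(K)$ and $\sigma_n(A)=0$, then
\[
U(A)\le 2d-2+\frac2{d+1}.
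\]
\end{theorem}

It is natural to conjecture that the right bound is $d$. For a single prescribed $m$ one can achieve $\|\sigma_m(C)\|\le d$, as shown in \cite{OPW}. The next theorem says that one random copy does this in expectation for all $m$ at once.

\begin{theorem}\label{th:mean} If $A\in\A(K)$ and $\sigma_n(A)=0$, then there is a random row-permuted copy $C$ of $A$ with
\[
\E\|\sigma_m(C)\|\le d\mbox{ for every }m\in[n].
\]
The bound $d$ is best possible for every $d$.
\end{theorem}

Our main result gives the conjectured bound for the maximum, up to a lower order term, provided $n$ is subexponential in $d$. There is no restriction on $k$. Logarithms are natural.

\begin{theorem}\label{th:main} If $A\in\A(K)$ and $\sigma_n(A)=0$, then
\[
U(A)\le d+27\,(d^2\log n)^{1/3}.
\]
\end{theorem}

When there are few rows the leading term drops by another factor of two.

\begin{theorem}\label{th:few} If $A\in\A(K)$ and $\sigma_n(A)=0$, then
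\[
U(A)\le \frac d2+20\,\bigl(d^2\log(2^kn)\bigr)^{1/3}.
\]
\end{theorem}

In particular, a zero-sum sequence of $e^{o(d)}$ vectors in $K$ has an ordering whose partial sums all have norm at most $(\frac12+o(1))d$. This halves the Grinberg--Sevastyanov bound in that range. The leading terms of Theorems~\ref{th:main} and \ref{th:few} are both optimal. We do not prove the conjecture in full: when $\log n$ is of order $d$ or larger, our results only place the best bound between $d$ and $2d-2+\frac2{d+1}$.

\medskip
The proofs do not use signed sums. We fill the columns fractionally, one after the other, and keep the fractional solution sparse by linear algebra, as in \cite{GS}. The new point is that a column need not be settled when it is opened. It is settled by later steps, and the four theorems come from different ways of steering these steps. The concentration argument in Section~\ref{sec:conc} adapts Bansal's sub-isotropic rounding \cite{Bansal} (see also \cite{BanG}), in a potential function form similar to those of \cite{LRR,BLV}. All proofs are self-contained.

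\section{Preparations}\label{sec:prep}

Fix $A\in\A(K)$ with $\sigma_n(A)=0$; we may assume $n\ge2$. Index the entries by a set $I=I_1\cup\dots\cup I_k$, where $I_j$ corresponds to row $j$. We call the elements $v\in I$ entries too, and write $a_v$ for the vectors.

\medskip
The construction has stages $m=0,1,\ldots,n$. At the end of stage $m\in[n-1]$ we decide, for each row, whether $m$ is {\sl marked} in that row. At stage $m$ the numbers marked earlier in row $j$ cut $[m]$ into intervals, each marked number being the right end of one. These intervals are the {\sl blocks} of row $j$. If $m$ is left unmarked, the block containing $m$ is called {\sl open}. All other blocks remain blocks at every later stage. In Section~\ref{sec:two} everything is marked, so there the blocks are just single columns.

\medskip
A {\sl plan} of stage $m$ is a function $z:I\times([m]\cup\{\infty\})\to[0,1]$ such that
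\begin{align}
&\textstyle\sum_i z(v,i)=1&&\mbox{for every }v\in I,\label{eq:p1}\\
&\textstyle\sum_{v\in I_j}\sum_{i\in B}z(v,i)=|B|&&\mbox{for every $j$ and block $B$ of row }j,\label{eq:p2}\\
&\textstyle\sum_{v\in I}z(v,\infty)a_v=0.\label{eq:p3}
\end{align}
Think of $z(v,i)$ as the part of $v$ placed in column $i$, and of $z(v,\infty)$ as the part not yet placed. Note that $\sum_{v\in I_j}z(v,\infty)=n-m$.

\medskip
There is one plan $z_0$ of stage $0$. A plan $z$ of stage $m-1$ extends to a plan $z^+$ of stage $m$: keep $z(v,i)$ for $i<m$, and put
\[
z^+(v,m)=\frac{z(v,\infty)}{n-m+1},\qquad z^+(v,\infty)=\frac{(n-m)\,z(v,\infty)}{n-m+1}.
\]
Given $z_{m-1}$, let $P_m$ be the polytope of those plans of stage $m$ whose support is contained in that of $z_{m-1}^+$. A {\sl run} is a sequence $z_0,\ldots,z_n$ such that $z_m\in P_m$ for all $m\in[n]$ and $z_n$ takes only the values $0$ and $1$. Two facts follow from the condition on supports, and we use them freely. First, a value $z_m(v,i)\in\{0,1\}$ with $i\le m$ never changes later. Second, if $z_m(v,\infty)=0$, then $z_{m'}(v,i)=0$ for all $m'\ge m$ and all $i>m$, including $i=\infty$.

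\medskip
For a run define
\[
y_m(v)=\sum_{i\le m}z_m(v,i),\qquad x_m(v)=\sum_{i\le m}z_n(v,i),
\]
and $F_m=\{v:0<y_m(v)<1\}$. Then $x_m(v)\in\{0,1\}$, and $x_m(v)=y_m(v)$ for $v\notin F_m$. The plan $z_n$ assigns a number $i\in[n]$ to each entry. Sorting each row by these numbers, with ties broken arbitrarily, gives a row-permuted copy $C$ of $A$.

\begin{lemma}\label{l:cost} For every $m$ we have $\|\sigma_m(C)\|\le\Delta_m$, where
\[
\Delta_m=\sum_{v\in F_m}|x_m(v)-y_m(v)|+\sum_{j=1}^k\Bigl|\sum_{v\in F_m\cap I_j}\bigl(x_m(v)-y_m(v)\bigr)\Bigr|.
\]
\end{lemma}

\begin{proof} Let $X_m$ be the indicator of the entries in the first $m$ columns of $C$. By \eqref{eq:p1}, \eqref{eq:p3} and $\sigma_n(A)=0$ we have $\sum_vy_m(v)a_v=0$, so
\begin{equation}\label{eq:rep}
\sigma_m(C)=\sum_{v\in I}\bigl(X_m(v)-y_m(v)\bigr)a_v.
\end{equation}
Both $X_m$ and $x_m$ indicate initial segments of row $j$ of $C$, and $\sum_{I_j}X_m=m=\sum_{I_j}y_m$. Hence $\sum_{I_j}|X_m-x_m|=|\sum_{I_j}(x_m-y_m)|$. It follows that $\sum_I|X_m-y_m|\le\Delta_m$.
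\end{proof}

With a plan $z$ we associate a bipartite multigraph $G(z)$. The nodes on one side are the entries. On the other side each row has one node for each of its blocks and one more node, its {\sl reservoir}. The edges are the pairs $(v,i)$ with $0<z(v,i)<1$. Such an edge joins $v$ to the block of its row containing $i$, or to the reservoir of its row if $i=\infty$. The values of $z$ on the edges at any node add up to an integer, so {\sl no node has degree one}.

\medskip
Let $\gamma(z)$ be the cyclomatic number of $G(z)$, that is, edges minus nodes plus components. Since $G(z)$ is bipartite, the real functions $\xi$ on the edges whose sum at every node is zero form a space of dimension $\gamma(z)$. Extend them by zero to all pairs, and let $H(z)$ be the subspace where $\sum_v\xi(v,\infty)a_v=0$. If $z\in P_m$ and $\xi\in H(z)$, then $z\pm\varepsilon\xi\in P_m$ for small $\varepsilon$. Moreover,
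\begin{equation}\label{eq:dim}
\dim H(z)\ge\gamma(z)-d,\quad\mbox{and}\quad\dim H(z)=\gamma(z)\mbox{ at stage }n,
\end{equation}
because at stage $n$ all $z(v,\infty)$ vanish. If $\gamma(z)=0$, then $G(z)$ is a forest without leaves, so it has no edges and $z$ is $0$--$1$ valued.

\medskip
The neighbours of the reservoirs in $G(z_m)$ are exactly the entries in $F_m$. Delete the reservoirs and call the resulting graph $G'_m$, with cyclomatic number $\gamma'_m$. The components of $G'_m$ that meet $F_m$ are the {\sl pieces} of stage $m$. For a piece $Q$ put $f(Q)=|Q\cap F_m|$.

\begin{lemma}\label{l:pieces} In every run and at every stage $m$:

{\rm (a)} $f(Q)\ge2$ for every piece $Q$;

{\rm (b)} $\sum_Q(f(Q)-1)=\gamma(z_m)-\gamma'_m$, and so $|F_m|\le2\gamma(z_m)$;

{\rm (c)} if $Q$ contains no open block, then $\sum_{v\in Q\cap F_m}(x_m(v)-y_m(v))=0$.
\end{lemma}

\begin{proof} Add up $z_m$ over the edges of $Q$. Counting at the entries gives $\sum_{v\in Q}y_m(v)$. Counting at the blocks gives an integer, namely their total length minus the number of pairs of value $1$ in them. So $Q$ cannot contain just one entry with fractional $y_m(v)$, which is (a).

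If $Q$ has no open block, its blocks are still blocks at stage $n$. Adding up $z_n$ over the same pairs then gives $\sum_{v\in Q}x_m(v)$ on the one hand and the same integer on the other. This is (c).

Each piece is joined to a single reservoir, by $f(Q)$ edges. Put these edges back one at a time. The first merges two components, and each of the others raises the cyclomatic number by one. This proves (b), since $f(Q)\le2(f(Q)-1)$ by (a).
\end{proof}

\section{Proof of Theorems \ref{th:unif} and \ref{th:mean}}\label{sec:two}

In this section every number is marked in every row, and $z_m$ is always a vertex of $P_m$. Then $H(z_m)=\{0\}$, so \eqref{eq:dim} gives $\gamma(z_m)\le d$ and $\gamma(z_n)=0$. Thus any such choice of vertices is a run. By Lemma~\ref{l:pieces},
\begin{equation}\label{eq:vert}
|F_m|\le2d\quad\mbox{and}\quad\Delta_m=\sum_{v\in F_m}|x_m(v)-y_m(v)|.
\end{equation}
This already shows $U(A)\le2d$.

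\begin{proof}[Proof of Theorem \ref{th:mean}] The point $z_{m-1}^+$ is a convex combination of vertices of $P_m$. Choose the vertex $z_m$ at random, with the coefficients of this combination as probabilities. For $i\le m$ the sequence $z_m(v,i),z_{m+1}(v,i),\ldots,z_n(v,i)$ is then a martingale. So, conditionally on $z_0,\ldots,z_m$, the $0$--$1$ variable $x_m(v)$ has mean $y_m(v)$, and $|x_m(v)-y_m(v)|$ has mean $2y_m(v)(1-y_m(v))\le\frac12$. Now \eqref{eq:vert} gives $\E\Delta_m\le d$. Sharpness is shown in Section~\ref{sec:ex}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:unif}] Put $\delta=\frac1{d+1}$. We keep at most one {\sl favourite} pair $(v,i)$, starting with none. If there is a favourite, $z_m$ is a vertex of $P_m$ maximizing the value at that pair. Otherwise $z_m$ is any vertex. After $z_m$ is chosen, a favourite whose value has reached $1$ is dropped. If there is now no favourite, we appoint any pair $(v,i)$ with $i\le m$ and $1-\delta\le z_m(v,i)<1$, provided there is one. As $z_{m-1}^+\in P_m$, the value of a favourite never decreases. Hence every favourite has value $1$ in $z_n$.

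\medskip
Fix $m$, and let $\Delta(Q)$ be the contribution of the piece $Q$ to $\Delta_m$ in \eqref{eq:vert}. By Lemma~\ref{l:pieces}(c), the positive and the negative terms $x_m(v)-y_m(v)$ in $Q$ each contribute half of $\Delta(Q)$. One of the two kinds has at most $\lfloor f(Q)/2\rfloor$ terms. So $\Delta(Q)\le2\lfloor f(Q)/2\rfloor$. This is at most $2(f(Q)-1)$, and at most $2(f(Q)-1)-2$ when $f(Q)\ge3$. By Lemma~\ref{l:pieces}(b) we get $\Delta_m\le2d-2$, unless there are exactly $d$ pieces, each has $f(Q)=2$, and $\gamma'_m=0$.

\medskip
In the remaining case $G'_m$ is a forest whose leaves lie in $F_m$. So its edges form $d$ paths, the pieces, each joining two entries of $F_m$ and having at least two edges. At an inner node of such a path the two values add up to $1$, both in $z_m$ and in $z_n$. Therefore the values along $Q$ alternate between some $\alpha$ and $1-\alpha$ in $z_m$, and between $1$ and $0$ in $z_n$. At an end $v$ of $Q$, the numbers $y_m(v)$ and $x_m(v)$ are the values of the last edge in $z_m$ and $z_n$. Consequently, if an edge of $Q$ has value $\alpha$ in $z_m$ and value $1$ in $z_n$, then $\Delta(Q)=2(1-\alpha)$.

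If there is a favourite at the end of stage $m$, it is an edge of some piece $Q$, and $\Delta(Q)\le2\delta$. Then $\Delta_m\le2(d-1)+2\delta$. If there is none, all edges of all pieces have values strictly between $\delta$ and $1-\delta$, and $\Delta_m\le2d(1-\delta)$. Both bounds equal $2d-2+\frac2{d+1}$.
\end{proof}

\section{A concentration lemma}\label{sec:conc}

To pass from the expectation to the maximum we allow $\gamma(z_m)$ to exceed $d$ slightly, and use the extra freedom to prevent large deviations. There is one obstacle. All edges on a long path of nodes of degree two have to move together. We limit this effect by dropping some of the column constraints. Fix an integer $L\ge0$ and use the following rule:
\begin{equation}\label{eq:rule}
m\mbox{ is marked in row $j$ if and only if }|F_m\cap I_j|\le L.
\end{equation}

Let $t\le m$, and let $t_0$ be the largest number in $[t]$ marked in row $j$, or $t_0=0$ if there is none. We shall use the following observation:
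\begin{equation}\label{eq:old}
\mbox{at most $L$ entries $v\in F_t\cap I_j$ have $z_m(v,i)>0$ for some $i\le t_0$.}
\end{equation}
Indeed, such an entry has $y_{t_0}(v)>0$. It also has $y_{t_0}(v)<1$, because $z_t(v,\infty)>0$. So it lies in $F_{t_0}\cap I_j$. The same argument applies to any marked $t_0\le t$.

\begin{lemma}\label{l:conc} Let $0<s\le d$ and $0<\theta\le\frac14$, let $r\ge1$ be an integer, and mark according to \eqref{eq:rule}. Suppose that at the end of each stage $t\in[n-1]$ at most $r$ test vectors $c\in[-2,2]^{F_t}$ are named, depending on $z_0,\ldots,z_t$ in an arbitrary way. Then there is a run with $\gamma(z_m)\le d+s$ for all $m$, in which every test vector $c$ of every stage $t$ satisfies
\[
\sum_{v\in F_t}c_v\bigl(x_t(v)-y_t(v)\bigr)\le\theta\sum_{v\in F_t}c_v^2+\frac{14(L+1)d\log(rn)}{\theta s}.
\]
\end{lemma}

\begin{proof} Put $\lambda=\theta s/(14(L+1)d)$. For a test $\rho=(t,c)$ let $E_\rho=F_t\times[t]$. For a plan $z$ of stage at least $t$ define
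\[
\psi_\rho(z)=\sum_{(v,i)\in E_\rho}\Bigl[c_vz(v,i)+\theta c_v^2z(v,i)\bigl(1-z(v,i)\bigr)\Bigr]-\sum_{v\in F_t}\bigl[c_vy_t(v)+\theta c_v^2\bigr].
\]
Then $\psi_\rho(z_t)\le0$ and $\psi_\rho(z^+)=\psi_\rho(z)$. Let $\Phi_m=\sum_\rho e^{\lambda\psi_\rho}$, the sum being over the tests named before stage $m$. Choose $z_m$ to minimize $\Phi_m$ on $P_m$, and among the minimizers take one with the smallest support. We have
\[
\Phi_m(z_m)\le\Phi_m(z_{m-1}^+)\le\Phi_{m-1}(z_{m-1})+r,
\]
so $\psi_\rho(z_n)\le\lambda^{-1}\log(rn)$ for every $\rho$. If $z_n$ is $0$--$1$ valued, this is the required inequality. It therefore suffices to prove that
\begin{equation}\label{eq:goal}
\dim H(z_m)\le\frac s{2d}\,\gamma(z_m)\mbox{ for every }m\in[n].
\end{equation}
Indeed, $\frac s{2d}\le\frac s{d+s}$, so \eqref{eq:dim} and \eqref{eq:goal} give $\gamma(z_m)\le d+s$ and $\gamma(z_n)=0$.

\medskip
Fix $m$ and write $z,G,H,\gamma$ for $z_m,G(z_m),H(z_m),\gamma(z_m)$. Cut $G$ at its nodes of degree at least three. Its edges fall into {\sl threads}, which are paths or cycles whose inner nodes have degree two. There are at most $3\gamma$ threads. To see this, consider a component with at least one edge and with cyclomatic number $\gamma_0$. If it is a cycle, it is a single thread. Otherwise, suppressing its nodes of degree two leaves a multigraph of minimum degree at least three, and this has at most $3(\gamma_0-1)$ edges.

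\medskip
Next, every thread $T$ and every test $\rho=(t,c)$ with $t<m$ satisfy
\begin{equation}\label{eq:thread}
|T\cap E_\rho|\le2L+2.
\end{equation}
The thread belongs to a single row $j$, and each node meets at most two of its edges. Take $t_0$ as in \eqref{eq:old}. Then at most $2L$ edges $(v,i)\in T\cap E_\rho$ have $i\le t_0$. The numbers $t_0+1,\ldots,t$ lie in one block, so at most two edges of $T$ have $t_0<i\le t$. This proves \eqref{eq:thread}.

\medskip
Along a thread $T$, any $\xi\in H$ takes alternately the values $\xi_T$ and $-\xi_T$, where $\xi_T$ is its value on a fixed edge of $T$. The partial derivative of $\psi_\rho$ with respect to $z(v,i)$, for $(v,i)\in E_\rho$, has absolute value at most $|c_v|+\theta c_v^2\le\frac32|c_v|$. So the first and second derivatives of $\psi_\rho$ at $z$ in direction $\xi$ have the form
\[
\sum_Tb_{\rho,T}\,\xi_T\quad\mbox{and}\quad-2\theta\sum_Tq_{\rho,T}\,\xi_T^2,\qquad\mbox{where }q_{\rho,T}=\sum_{(v,i)\in T\cap E_\rho}c_v^2.
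\]
By \eqref{eq:thread} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cs}
b_{\rho,T}^2\le\tfrac92(L+1)\,q_{\rho,T}.
\end{equation}
Put $p_\rho=e^{\lambda\psi_\rho(z)}$ and $W_T=\sum_\rho p_\rho q_{\rho,T}$. Since $z$ is a minimizer, the second derivative of $\Phi_m$ in any direction $\xi\in H$ is nonnegative. This means that
\begin{equation}\label{eq:hess}
2\theta\sum_TW_T\xi_T^2\le\lambda\sum_\rho p_\rho\Bigl(\sum_Tb_{\rho,T}\,\xi_T\Bigr)^2\quad\mbox{for all }\xi\in H.
\end{equation}

The left hand side is positive for nonzero $\xi\in H$. Otherwise $c_v\xi(v,i)=0$ for all $\rho$ and all $(v,i)\in E_\rho$, so $\Phi_m$ is constant on the line $z+\R\xi$. Moving along this line until a coordinate vanishes would give a minimizer with smaller support.

Thus the coordinates $\eta_T=\sqrt{W_T}\,\xi_T$, taken over the threads with $W_T>0$, embed $H$ in a Euclidean space of dimension at most $3\gamma$. The other threads have $b_{\rho,T}=0$ for all $\rho$. So the right hand side of \eqref{eq:hess} is a positive semidefinite quadratic form in $\eta$. By \eqref{eq:cs} its trace is
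\[
\lambda\sum_{T:\,W_T>0}\frac1{W_T}\sum_\rho p_\rho b_{\rho,T}^2\le\frac{27}2\lambda(L+1)\gamma\le\frac{\theta s}d\,\gamma.
\]
By \eqref{eq:hess} this form is at least $2\theta\sum_T\eta_T^2$ on a subspace of dimension $\dim H$. Its trace is therefore at least $2\theta\dim H$, and \eqref{eq:goal} follows.
\end{proof}

\section{Proof of Theorems \ref{th:main} and \ref{th:few}}

Both proofs use the following identity, valid for $x\in\{0,1\}$ and $y\in[0,1]$:
\begin{equation}\label{eq:id}
|x-y|=\tfrac12-\tfrac12(1-2y)^2+(1-2y)(x-y).
\end{equation}
As $\Delta_n=0$, only the stages $m<n$ have to be considered.

\begin{proof}[Proof of Theorem \ref{th:main}] Let $s=4(d^2\log n)^{1/3}$. If $s>d$, the claim follows from Theorem~\ref{th:unif}. Otherwise we apply Lemma~\ref{l:conc} with $L=\lfloor d/s\rfloor$, $\theta=\frac14$ and $r=1$. Note that $d/s<L+1\le2d/s$.

At the end of stage $m$, give $v\in F_m$ the weight $w_v=2$ if its piece contains an open block, and $w_v=1$ otherwise. Name the test vector $c_v=w_v(1-2y_m(v))$. By Lemma~\ref{l:pieces}(c),
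\[
\Delta_m\le\sum_{v\in F_m}w_v|x_m(v)-y_m(v)|.
\]
Since $\theta c_v^2\le\frac12w_v(1-2y_m(v))^2$, identity \eqref{eq:id} and Lemma~\ref{l:conc} give
\[
\Delta_m\le\frac12\sum_{v\in F_m}w_v+\frac{112\,d^2\log n}{s^2}.
\]

Let $u$ be the number of rows in which $m$ is unmarked. By \eqref{eq:rule} and Lemma~\ref{l:pieces}(b) we have $u(L+1)\le|F_m|\le4d$, so $u\le4s$. At most $u$ pieces contain an open block, and such a piece has total weight $2(f(Q)-1)+2$. Any other piece has total weight $f(Q)\le2(f(Q)-1)$. Hence
\[
\frac12\sum_{v\in F_m}w_v\le\gamma(z_m)+u\le d+5s.
\]
Altogether $\Delta_m\le d+(20+7)(d^2\log n)^{1/3}$, and Lemma~\ref{l:cost} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:few}] Let $\ell=\log(2^kn)$ and $s=4(d^2\ell)^{1/3}$. Again we may assume $s\le d$. Then $\ell\le d$, so $s\ge4\ell\ge k$. We apply Lemma~\ref{l:conc} with $L=0$, $\theta=s/(4d)$ and $r=2^k$. At the end of stage $m$ we name, for each $\varepsilon\in\{-1,1\}^k$, the test vector
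\[
c_v=1-2y_m(v)+\varepsilon_j\qquad(v\in F_m\cap I_j).
\]

Use \eqref{eq:old} with $t=m$ and with $t_0$ the last marked number below $m$, if there is one. As $L=0$, it shows that every $v\in F_m$ is adjacent in $G(z_m)$ to the last block of its row. So each row has at most one piece, and Lemma~\ref{l:pieces}(b) gives
\[
|F_m|\le\gamma(z_m)+k\le d+2s\le3d.
\]
By \eqref{eq:id}, $\Delta_m$ is at most $\frac12|F_m|$ plus the largest of the sums $\sum_vc_v(x_m(v)-y_m(v))$ over the test vectors of stage $m$. Therefore
\[
\Delta_m\le\frac{|F_m|}2+4\theta|F_m|+\frac{56\,d^2\ell}{s^2}\le\frac d2+4s+\frac{56\,d^2\ell}{s^2}\le\frac d2+20(d^2\ell)^{1/3}.\qedhere
\]
\end{proof}

\section{Examples giving lower bounds}\label{sec:ex}

Both examples are standard ones for the $\ell_1$ norm. Let $e_1,\ldots,e_d$ be the standard basis of $\R^d$.

\medskip
The first comes from sign balancing. Let $k\ge d$ and let $n$ be even. For $j\le d$, row $j$ consists of $n/2$ copies of $e_j$ and $n/2$ copies of $-e_j$. The other rows are zero. In every row-permuted copy $C$, all coordinates of $\sigma_1(C)$ are $\pm1$, so $\|\sigma_1(C)\|=d$. Thus Theorem~\ref{th:mean} is sharp, and so is the leading term in Theorem~\ref{th:main}.

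\medskip
For the second, let $n\ge2d$. The first row consists of $e_1,\ldots,e_d$, of $d$ copies of $-\frac1d(e_1+\dots+e_d)$, and of zeros. The other rows are zero. In any ordering some partial sum contains exactly $h=\lfloor d/2\rfloor$ basis vectors. If it also contains $q$ of the negative vectors, its norm is $h(1-\frac qd)+(d-h)\frac qd\ge h$. So the leading term in Theorem~\ref{th:few} cannot be lowered either.

\section{Non-symmetric bodies}

An example in \cite{Bar} shows that Theorem~\ref{th:old} fails for non-symmetric seminorms. Our results do extend to non-symmetric bodies if the partial sums are measured by the difference body. The condition $\sigma_n(A)=0$ can be removed at the same time.

\begin{theorem} Let $K\subset\R^d$ be any convex body, let $A$ be a $k\times n$ matrix with entries in $K$, and let $b$ be the bound in any one of Theorems~\ref{th:unif}, \ref{th:main}, \ref{th:few}. Then some row-permuted copy $C$ of $A$ satisfies
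\[
\sigma_m(C)-\frac mn\sigma_n(A)\in\frac b2(K-K)\mbox{ for every }m\in[n].
\]
\end{theorem}

\begin{proof} Translating $K$ and all entries by $-\sigma_n(A)/(kn)$, we may assume $\sigma_n(A)=0$. The runs constructed above make no use of the norm, and they give $\sum_I|X_m-y_m|\le\Delta_m\le b$. The coefficients in \eqref{eq:rep} add up to zero, so the positive ones and the negative ones each have total size at most $b/2$, and these totals are equal. Hence $\sigma_m(C)\in\frac b2(K-K)$.
\end{proof}

\end{document}
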